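\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\n}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\epsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vl}{\underline v}
\newcommand{\vu}{\overline v}
\newcommand{\wcon}{\rightharpoonup}
\numberwithin{equation}{section}

\begin{document}

\title[Forward-backward parabolic equations]{On entropy solutions of forward-backward parabolic equations:\\ Existence without Young measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the equation $u_t=\Delta\sigma(u)$ with an N-shaped profile $\sigma$ has, in every dimension and for every bounded initial datum, a global solution that is a function and satisfies all of Plotnikov's entropy inequalities. There are infinitely many if the datum meets the backward region. For data in the coexistence range, they are strong limits of viscous solutions with strongly convergent initial values.
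\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the initial-boundary value problem
\begin{equation}\label{P}
\begin{cases}
u_t=\Delta\sigma(u) & \text{in } Q=\Omega\times(0,\infty),\\
\partial\sigma(u)/\partial\n=0\quad\text{or}\quad\sigma(u)=0 & \text{on }\partial\Omega\times(0,\infty),\\
u=u_0 & \text{on }\Omega\times\{t=0\},
\end{cases}
\end{equation}
where $\Omega\subset\R^n$ $(n\ge1)$ is a bounded Lipschitz domain, $u_0\in L^\infty(\Omega)$, and the profile $\sigma\colon\R\to\R$ is not monotone. We set $V=H^1(\Omega)$ for the Neumann condition and $V=H_0^1(\Omega)$ for the Dirichlet condition. For $n=1$, the Dirichlet problem governs the slope $u=y_x$ in
\begin{equation}\label{P1}
y_t=(\sigma(y_x))_x,\qquad \sigma(y_x)|_{\partial\Omega}=0,\qquad y(\cdot,0)=y_0,
\end{equation}
which is the one-dimensional case of the problem studied by Kim and Yan \cite{KY2,KY3}.

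A function $u\in L^\infty(Q)$ is called an \emph{entropy solution} to \eqref{P} if its \emph{potential} $v=\sigma(u)$ belongs to $L^2_{loc}([0,\infty);V)$ and three conditions hold. First,
\begin{equation}\label{weak}
\int_Q(u\zeta_t-Dv\cdot D\zeta)\,dxdt+\int_\Omega u_0\zeta(\cdot,0)\,dx=0
\end{equation}
for all $\zeta\in C_c^1([0,\infty);V)$. Second, whenever $g\in C^1(\R)$ is nondecreasing and $G'=g\circ\sigma$,
\begin{equation}\label{ent}
\int_Q\big(G(u)\zeta_t-g(v)Dv\cdot D\zeta-g'(v)|Dv|^2\zeta\big)\,dxdt+\int_\Omega G(u_0)\zeta(\cdot,0)\,dx\ge0
\end{equation}
for all $0\le\zeta\in C_c^\infty(\bar\Omega\times[0,\infty))$, with $g(0)\zeta=0$ on $\partial\Omega$ in the Dirichlet case. Third,
\begin{equation}\label{trace}
\operatorname*{ess\,lim}_{t\to0^+}\|u(\cdot,t)-u_0\|_{L^1(\Omega)}=0.
\end{equation}
The inequalities \eqref{ent} originate in the viscous regularization
\begin{equation}\label{visc}
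u_t=\Delta v,\qquad v=\sigma(u)+\ep u_t
\end{equation}
of Novick-Cohen and Pego \cite{NP}, in which the boundary condition is imposed on $v$. We work with the profiles customary in that theory.

\medskip
\textbf{Hypothesis (N):}
\begin{itemize}
\item[(i)] $\sigma$ is locally Lipschitz, and $\sigma(s)\to\pm\infty$ as $s\to\pm\infty$.
\item[(ii)] For some $a<b$, $\sigma$ is strictly increasing on the \emph{stable phases} $P_-=(-\infty,a]$ and $P_+=[b,\infty)$, and strictly decreasing on the \emph{spinodal phase} $P_0=[a,b]$.
\end{itemize}
We write $r_-=\sigma(b)$, $r_+=\sigma(a)$ and $E=\{x\in\Omega\,|\,a<u_0(x)<b\}$.

\medskip
There are two existence theories for such equations. The first produces functions that solve the equation exactly. It began with H\"ollig \cite{Ho} and was developed through convex integration by Zhang \cite{Zh} and by Kim and Yan \cite{KY1,KY2,KY3}; see \cite{GKY} for recent results. These constructions do not provide \eqref{ent}. Indeed, suppose $\sigma(u)$ stays in a compact subinterval of $(r_-,r_+)$ on some cylinder, and take functions $g$ vanishing on that subinterval. Then \eqref{ent} shows that $\one_{\{u<a\}}$ and $\one_{\{u>b\}}$ are nondecreasing in time there. This excludes the moving laminates used in convex integration.

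The second theory, due to Plotnikov \cite{Pl1}, lets $\ep\to0$ in \eqref{visc}; see also \cite{EP,Sk}. It retains the entropy inequalities, but the limit is a Young measure, that is, a superposition of the three phases, and the relation $v=\sigma(u)$ is lost. More is known for data in the stable phases \cite{Pl2,MTT,Sm}. For data meeting the spinodal phase, the function-valued entropy solutions we are aware of are special ones: classical backward solutions, self-similar solutions with Riemann data \cite{GT}, and solutions with one smooth interface and a prescribed \emph{final} state in the backward region \cite{Te2}. Terracina \cite{Te2} pointed out that solutions of the last kind cannot exist for general initial data. He also raised the question of uniqueness among entropy solutions that solve the equation itself, his examples of non-uniqueness in \cite{Te1} being measure-valued.

Our main theorem shows that the equation and the entropy inequalities can always be satisfied together. Hypothesis (N) is assumed throughout.

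\begin{thm}\label{thm:1}
For every $u_0\in L^\infty(\Omega)$ and every $T>0$, problem \eqref{P} has an entropy solution $u$ such that $u\notin(a,b)$ a.e. in $\Omega\times(T,\infty)$. If $|E|>0$, then \eqref{P} has infinitely many entropy solutions.
\end{thm}

In the range where the phases coexist, these solutions come from \eqref{visc} itself. For $\sigma(u)=u^3-u$, this range is $|u_0|\le2/\sqrt3$, which contains the physical interval $[-1,1]$.

\begin{thm}\label{thm:2}
Assume $\sigma(u_0)\in[r_-,r_+]$ a.e., and in the Dirichlet case also $0\in[r_-,r_+]$. Then each solution $u$ in Theorem \ref{thm:1} can be chosen with the following property. There are numbers $\ep_j\to0$ and uniformly bounded solutions $u_j$ of \eqref{visc} with $\ep=\ep_j$ such that
\[
u_j(\cdot,0)\to u_0\ \text{ in }L^1(\Omega),\qquad u_j\to u\ \text{ in }L^1(\Omega\times(0,t))\quad\forall\,t>0.
\]
\end{thm}

For a short time, the potential of an entropy solution with smooth spinodal datum can follow \emph{any} smooth continuation of its initial value.

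\begin{thm}\label{thm:3}
Assume $\sigma$ is $C^1$ with $\sigma'\ne0$ on $\R\setminus\{a,b\}$. Let $w\in C^2(\bar\Omega\times[0,1])$ take values in $(r_-,r_+)$ and satisfy the boundary condition, and define $u_0\colon\Omega\to(a,b)$ by $\sigma(u_0)=w(\cdot,0)$. Then there is a $T>0$ such that for each $\delta>0$, problem \eqref{P} has an entropy solution $u$ with the property in Theorem \ref{thm:2} and
\[
\|\sigma(u)-w\|_{L^1(\Omega\times(0,T))}<\delta.
\]
\end{thm}

Let $W'=\sigma$. For $n=1$, put $u_0=y_0'$ and $y=y_0+\int_0^tv_x\,ds$, so that $y_x=u$. Taking $g(v)=v$ in \eqref{ent}, we obtain solutions of \eqref{P1} that obey the isothermal Clausius--Duhem inequality.

\begin{cor}\label{cor}
For every Lipschitz function $y_0$, problem \eqref{P1} has a global weak solution with $y_x\in L^\infty(Q)$, $y_t\in L^2(Q)$ and
\[
W(y_x)_t+y_t^2\le(\sigma(y_x)y_t)_x\quad\text{in }\mathcal D'(Q).
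\]
\end{cor}

This applies to the odd extension of every locally Lipschitz profile of the non-Fourier type of \cite{KY3}. In the notation of that paper, the hypothesis of Theorem \ref{thm:2} reads $|y_0'|\le s_+$.

Our proof assigns to each point $x$ a rule that converts the history of $v(x,\cdot)$ into a history of phases. A point of $E$ leaves the spinodal phase upward once $v$ has exceeded a smooth approximation of $\sigma(u_0)$ for long enough, and downward in the opposite case. Before its exit, its state is computed \emph{backward} in time. The initial datum is therefore not imposed on $E$. It is recovered from an $L^1$ estimate in which every exit has a favorable sign. The thresholds in the rule depend on $x$ so roughly that almost no point can be undecided between two phases, and this prevents Young measures from forming.

Several ingredients have precedents. Removing ties by perturbing thresholds is the idea of Harsanyi's purification of mixed equilibria in game theory \cite{Ha}. For the stable phases we use a relay, and our $L^1$ estimate is related to Hilpert's inequality; see \cite{Vi} for both. Backward solution in the spinodal phase appears in \cite{Te1,Te2}. Step 2 in the proof of Theorem \ref{thm:phase} is akin to the non-formation of mushy regions in the Stefan problem \cite{GZ}.

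Section \ref{sec:prelim} collects the tools. The switching rule and the approximate solutions are constructed in Section \ref{sec:rule}, and the $L^1$ estimate is proved in Section \ref{sec:L1}. Section \ref{sec:final} establishes the convergence of the phases and completes the proofs of the three theorems. Section \ref{sec:remarks} comments on the solutions and on the scope of the results.

\section{Notation and some useful results}\label{sec:prelim}

\subsection{Branches of the profile}
Let $v_0=\sigma(u_0)$, fix $M>\max\{|r_-|,|r_+|,\|v_0\|_\infty\}$, and write $[A,B]=\sigma^{-1}([-M,M])$. For $i\in\{-,0,+\}$, let $\pi_i$ be the nearest-point projection of $\R$ onto $J_i=\sigma(P_i)$, and set
\[
\beta_i=(\sigma|_{P_i})^{-1}\circ\pi_i,\qquad \Theta=\beta_--\beta_0+\beta_+,\qquad b^*=\beta_+(r_+).
\]
The function $\Theta$ is continuous and strictly increasing. For $r<r'$,
\[
\Theta(r')-\Theta(r)=\sum_i|\beta_i(r')-\beta_i(r)|=|\{s\,|\,r<\sigma(s)<r'\}|.
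\]
Let $\omega$ be a concave modulus of continuity of $\Theta$ on $[-M,M]$. Since $\sigma$ is Lipschitz on $[A,B]$, we also have $|r-r'|\le C|\Theta(r)-\Theta(r')|$ on $[-M,M]$.

The initial phase $i_0(x)$ is $-$ if $u_0(x)\le a$, is $0$ if $x\in E$, and is $+$ if $u_0(x)\ge b$. Convergence in $L^1_{loc}$ will mean convergence in $L^1(\Omega\times(0,t))$ for every $t>0$.

\subsection{Two properties of the Laplacian}
Suppose $z\in V$ has $\Delta z\in L^2(\Omega)$ and satisfies the boundary condition weakly. Testing with approximations of $\psi\sgn z$ gives Kato's inequality
\begin{equation}\label{kato}
\int_\Omega\psi\sgn(z)\Delta z\,dx\le-\int_\Omega D|z|\cdot D\psi\,dx\qquad(0\le\psi\in H^1\cap L^\infty).
\end{equation}
In the same way, $\one_{\{z>r\}}\Delta z\le\Delta(z-r)_+$ in $\mathcal D'(\Omega)$ for every constant $r$.

Ambrosio, Ponce and Rodiac \cite{APR} proved that if $U\in L^1_{loc}(\Omega)$ and $\Delta U$ is a locally finite measure, then the absolutely continuous part of $\Delta U$ vanishes a.e. on each level set of $U$. Since nonnegative distributions are measures, this yields the following.

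\begin{lem}\label{lem:level}
If $U,f\in L^\infty(\Omega)$ and $\Delta U\ge f$ in $\mathcal D'(\Omega)$, then $f\le0$ a.e. on $\{U=0\}$.
\end{lem}

\subsection{Rough thresholds and clocks}

\begin{lem}\label{lem:rough}
There is a Borel function $\xi\colon\R^n\to[1,2]$ such that $|\{x\in\Omega\,|\,\xi(x)=f(x)\}|=0$ for every $f\in W^{1,1}_{loc}(\Omega)$.
\end{lem}

\begin{proof}
Let $c_j(x)\in\{0,1\}$ be the parity of $\lfloor4^jx_1\rfloor$, and put $\xi=1+\sum_{j\ge1}3^{-j}c_j$. The map $\phi_j(x)=x+(1-2c_j(x))4^{-j}e_1$ is a measure-preserving involution that changes $c_j$ and no other $c_l$. Suppose $\xi=f$ on a compact set $X\subset\Omega$. For large $j$,
\[
3^{-j}|X\cap\phi_j(X)|\le\int_X|f\circ\phi_j-f|\,dx\le C4^{-j}.
\]
Since $|X\cap\phi_j(X)|\to|X|$, we obtain $|X|=0$.
\end{proof}

A \emph{pair of clocks} on $(p,q)$ consists of two continuous nondecreasing functions $K^\pm$ on $[0,\infty)$ that vanish on $[0,p]$ and are constant on $[q,\infty)$. Given $\theta\in[1,3]$, we say that $K^+$ \emph{rings} at the first time it equals $\theta$, and that $K^-$ rings at the first time it equals $4-\theta$. The ringing time is $\infty$ if the value is not attained.

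\begin{lem}\label{lem:clock}
Suppose $\theta$ is none of the countably many numbers
\begin{equation}\label{crit1}
K^+(t),\quad 4-K^-(t)\quad(0\le t\in\Q),\qquad \sup_{t\ge0}\min\{K^+(t),4-K^-(t)\}.
\end{equation}
Then the finite ringing times are distinct and lie in $(p,q)$. Moreover, both ringing times are continuous at $(K^+,K^-,\theta)$ under uniform convergence of the clocks and convergence of $\theta$.
\end{lem}

\begin{proof}
Neither clock equals its threshold on an interval. So each clock either stays a positive distance below its threshold or crosses it strictly at a single time in $(p,q)$. This gives the continuity. If both rang at the same time, the supremum in \eqref{crit1} would equal $\theta$.
\end{proof}

\subsection{Schedules}

\begin{defn}
A \emph{schedule} consists of times $T=t_1>t_2>\cdots\to0$, positive numbers $\delta_m\to0$, and \emph{targets} $k_m\in C^2(\bar\Omega;[-M,M])$ satisfying the boundary condition. We require that $k_m\to v_0$ a.e. and that the functions
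\[
R_m=\sum_{j\ge m}\Big(|\Theta(k_j)-\Theta(k_{j+1})|+\one_{\{k_j\notin J_{i_0}\}}+|I_j|\,|\Delta k_j|\Big)
\]
belong to $L^1(\Omega)$, where $I_j=(t_{j+1},t_j]$. In particular, $\|R_m\|_{L^1}\to0$.
\end{defn}

We write $k(x,t)=k_m(x)$ for $t\in I_m$, and $\langle f\rangle_m=|I_m|^{-1}\int_{I_m}f\,dt$.

A schedule exists for every $u_0$ and $T$. To see this, first approximate $v_0$ uniformly by functions with values in the interior of $J_{i_0(x)}\cap[-M,M]$, and then approximate those in measure. This gives $k_m\in C_c^\infty(\Omega;[-M,M])$ with
\[
\|\Theta(k_m)-\Theta(v_0)\|_{L^1}+|\{k_m\notin J_{i_0}\}|\le2^{-m}.
\]
Now take $\delta_m=1/m$, and choose $t_m\downarrow0$ with $t_m\|\Delta k_m\|_{L^1}\le2^{-m}$ for $m\ge2$.

From now on, an arbitrary schedule is fixed.

\section{The switching rule and approximate solutions}\label{sec:rule}

Put $\ell=\ep^{3/4}$ and $\eta=\ep^{1/8}$, where $\ep>0$ is so small that
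\begin{equation}\label{small}
\ell\eta/\ep>B-A,\qquad \ell<T,\qquad \eta<r_+-r_-.
\end{equation}

\subsection{Response of a single point}
Fix $x\in\Omega$, a continuous input $v\colon[0,\infty)\to[-M,M]$, and $\theta\in[1,3]$. For $t\ge\ell$, let $\vl(t)$ and $\vu(t)$ be the minimum and maximum of $v$ on $[t-\ell,t+\ell]$. We call a time $t\ge\ell$
\[
\text{\emph{hot} if }\ \vl(t)\ge r_++\eta\theta,\qquad\text{\emph{cold} if }\ \vu(t)\le r_--\eta\theta.
\]
The hot times and the cold times form closed sets, and a hot time and a cold time are always more than $2\ell$ apart.

Let $I_m'=[t_{m+1}+\ell,t_m-\ell]$, which is empty for all but finitely many $m$. Define a pair of clocks on each $I_m$ by
\begin{equation}\label{clocks}
\begin{split}
K_m^+(t)&=\frac1{\delta_m|I_m|}\int_{I_m'\cap[0,t]}(\vl-\pi_0k_m(x)-\eta)_+\,ds,\\
K_m^-(t)&=\frac1{\delta_m|I_m|}\int_{I_m'\cap[0,t]}(\pi_0k_m(x)-\eta-\vu)_+\,ds.
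\end{split}
\end{equation}
If $K_m^\pm$ rings at time $t$, then
\begin{equation}\label{ring}
t\in I_m'\quad\text{and}\quad\pm(v-\pi_0k_m(x))\ge\eta\ \text{ on }[t-\ell,t+\ell].
\end{equation}
Hence no two clocks ring together, $K_m^+$ does not ring at a cold time, and $K_m^-$ does not ring at a hot time. Let $\rho$ be the first ringing time, and give it the sign of the clock that rings. If no clock rings, let $\rho=T$, with the sign $+$.

The \emph{phase} $i(t)\in\{-,0,+\}$ is defined as follows.
\begin{itemize}
\item If $[0,t]$ contains a hot or cold time, then $i(t)=+$ if the last such time is hot, and $i(t)=-$ if it is cold.
\item Otherwise $i(t)=i_0(x)$, except that $i(t)$ is the sign of $\rho$ when $x\in E$ and $t\ge\rho$.
\end{itemize}
Thus $i$ is a right-continuous step function. We call its jumps upward or downward \emph{switches}. For $x\in E$, the first switch occurs at the \emph{exit time} $\tau$, where $\ell\le\tau\le\rho\le T$, and $i(t)=0$ precisely for $t<\tau$.

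The \emph{state} $u(t)$ is the solution on $[0,\infty)$ of
\begin{equation}\label{ode}
\ep u_t=\pi_{i(t)}v-\sigma(u),\qquad
\begin{cases}
u(0)=u_0(x)&\text{if }x\notin E,\\
u(\tau)=b&\text{if }x\in E,\ i(\tau)=+,\\
u(\tau)=a&\text{if }x\in E,\ i(\tau)=-.
\end{cases}
\end{equation}
Finally, put $F[v,\theta]=v-\ep u_t$. All these objects depend measurably on $(x,v,\theta)$.

\begin{lem}\label{lem:ode}
The state exists for all $t\ge0$, takes values in $[A,B]$, and has the following properties.
\begin{itemize}
\item[(a)] $u(t)\in P_{i(t)}$ unless a switch between the two stable phases occurs in $(t-\ell,t]$.
\item[(b)] $F[v,\theta]$ lies between $v$ and $\sigma(u)$. Hence $(v-\sigma(u))u_t\ge\ep u_t^2$, and $(g(v)-g(\sigma(u)))u_t\ge0$ for every nondecreasing $g$.
\item[(c)] If a switch occurs at a hot time $t$, then $u$ increases through $(b,b^*)$ during $[t,t+\ell]$.
\item[(d)] Suppose an upward switch occurs at time $t$, and $v\ge r+\eta$ on $[t-\ell,t+\ell]$ for some $r\le r_+-\eta$. Then $u$ increases through $(\beta_0(r),\beta_+(r))$ during $[t-\ell,t+\ell]$.
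\end{itemize}
The symmetric statements hold for cold times and downward switches.
\end{lem}

\begin{proof}
The right-hand side of the equation in \eqref{ode} is nonnegative at $u=b$ if $i\ne-$, and nonpositive at $u=a$ if $i\ne+$. As $\sigma$ is locally Lipschitz, $P_\pm$ is forward invariant while $i=\pm$, and $P_0$ is backward invariant while $i=0$. Likewise, $[A,B]$ is forward invariant. This gives global existence.

If $t$ is hot, then $i=+$ and $\pi_iv=v\ge r_++\eta$ on $[t,t+\ell]$. There, $u_t\ge\eta/\ep$ as long as $u\le b^*$, so $u(t+\ell)\ge b^*$ by \eqref{small}. Cold times are similar. Since hot and cold times are more than $2\ell$ apart, induction over the switches proves (a) and (c).

For (b), note that $F=\sigma(u)+v-\pi_iv$. If $u\in P_i$, then $\sigma(u)\in J_i$, so $\pi_iv$ lies between $\sigma(u)$ and $v$. At the exceptional times in (a), we have $\pi_iv=v$.

In (d), the interval is empty unless $r>r_-$. In that case $i=+$ on $[t,t+\ell]$. If the previous phase is $-$, then $t$ is hot and $u(t)\le a$, so the argument above applies. If the previous phase is $0$, then $u(t)=b$ and $\pi_iv\ge r+\eta$ on $[t-\ell,t+\ell]$. Thus $u_t\ge\eta/\ep$ while $u\in(\beta_0(r),\beta_+(r))$, and we apply \eqref{small} in both time directions.
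\end{proof}

We call $\theta$ \emph{critical} for $(x,v)$ if it is one of the numbers \eqref{crit1} for some pair $K_m^\pm$, or one of the numbers
\[
\eta^{-1}\big(\max_{[p,q]}\vl-r_+\big),\qquad \eta^{-1}\big(r_--\min_{[p,q]}\vu\big),
\]
where $\ell\le p\le q$ and $p,q\in\Q\cup\{\ell,T\}$. There are countably many critical values.

\begin{lem}\label{lem:cont}
Suppose $\theta$ is not critical for $(x,v)$. If $v_j\to v$ locally uniformly and $\theta_j\to\theta$, then $F[v_j,\theta_j]\to F[v,\theta]$ a.e. in $(0,\infty)$.
\end{lem}

\begin{proof}
Every hot time is a limit of times at which the defining inequality is strict, and hence a limit of hot times for $(v_j,\theta_j)$. Conversely, every limit of such hot times is hot. The same holds for cold times. By Lemma \ref{lem:clock}, $\rho_j\to\rho$, and the signs agree for large $j$.

If $T$ is cold, then so are slightly earlier times. Together with \eqref{ring}, this shows that $\rho$ can equal the first hot or cold time only when both prescribe the same phase. Therefore $i_j(t)\to i(t)$ for all but countably many $t$. For $x\in E$, we also have $\tau_j\to\tau$, and $i_j(\tau_j)=i(\tau)$ for large $j$. Gronwall's inequality in \eqref{ode} finishes the proof.
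\end{proof}

\subsection{Coupling through diffusion}
We treat two cases simultaneously.

\textbf{Case I} (Theorem \ref{thm:1}): $\kappa=\eta$ and $J=[-M,M]$.

\textbf{Case II} (under the hypotheses of Theorem \ref{thm:2}): $\kappa=0$ and $J=J_0$.

In \textbf{Case II}, an input with values in $J$ has no hot or cold times and satisfies $\pi_iv=v$. The interval $\sigma^{-1}(J_0)$ is then forward invariant. So $F=\sigma(u)$ takes values in $J$ and is Lipschitz in $t$, with a constant independent of $(x,v,\theta)$. In \textbf{Case I}, $F$ takes values in $J$ by Lemma \ref{lem:ode}(b).

\begin{thm}\label{thm:approx}
There is a continuous function $v^\ep\colon\Omega\times[0,\infty)\to J$ with the following property. If $(i^\ep,u^\ep)(x,\cdot)$ is the response to $v^\ep(x,\cdot)$ with $\theta=\xi(x)$, then
\begin{equation}\label{approx}
u^\ep_t+\kappa v^\ep_t=\Delta v^\ep\ \text{ in }Q,\qquad \kappa v^\ep(\cdot,0)=0,
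\end{equation}
and $v^\ep$ satisfies the boundary condition. In \emph{\textbf{Case II}}, $(u^\ep,v^\ep)$ solves \eqref{visc}.
\end{thm}

\begin{proof}
Let $\mathcal X=C(\Omega\times[0,\infty);J)$, with the topology of locally uniform convergence. Given $F\colon Q\to J$, let $\mathcal LF$ be the solution $z$ of
\[
\ep\kappa z_t-\ep\Delta z+z=F,\qquad \kappa z(\cdot,0)=0,
\]
with the boundary condition. Equation \eqref{approx} is equivalent to $v=\mathcal LF[v,\xi]$. For $0<h\le1$ and $v\in\mathcal X$, define
\[
\Phi_h(v)=\mathcal L\Big(\frac1h\int_0^hF[v,\xi+s]\,ds\Big).
\]

By the maximum principle, $\Phi_h(v)$ takes values in $J$. Interior estimates show that it is locally Lipschitz in $x$ and locally H\"older continuous in $t$ on $\Omega\times[0,\infty)$, uniformly in $v$ and $h$. Here, in \textbf{Case I}, we extend $z$ and $F$ by zero to $t<0$. In \textbf{Case II}, we use the Lipschitz continuity of $F$ in $t$. Thus all the maps $\Phi_h$ send $\mathcal X$ into one compact subset of $\mathcal X$.

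For each $(x,v)$, the number $\xi(x)+s$ is critical for only countably many $s$. Lemma \ref{lem:cont} and dominated convergence therefore show that $\Phi_h$ is continuous. By the Schauder--Tychonoff theorem, it has a fixed point $v_h$.

Along a sequence $h\to0$, we have $v_h\to v$ in $\mathcal X$, where $v$ is locally Lipschitz in $x$, uniformly on bounded time intervals. Each of the countably many critical values for $(x,v(x,\cdot))$ is then a locally Lipschitz function of $x$. By Lemma \ref{lem:rough}, $\xi(x)$ is not critical for a.e. $x$. Lemma \ref{lem:cont} now lets us pass to the limit in $v_h=\Phi_h(v_h)$.
\end{proof}

\subsection{Uniform estimates}
We drop the index $\ep$ where no confusion can arise. Constants $C$ do not depend on $\ep$, and $o(1)$ denotes a number or a function of $x$ that tends to $0$ in $L^1(\Omega)$ as $\ep\to0$.

Let $N^\ep(x)$ be the total number of switches at $x$. Multiplying \eqref{approx} by $v$ gives
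\[
\frac d{dt}\int_\Omega\Big(W(u)+\frac\kappa2v^2\Big)dx+\int_\Omega\big(|Dv|^2+(v-\sigma(u))u_t\big)\,dx=0.
\]
By Lemma \ref{lem:ode}(c), each switch at a hot time contributes at least $\int_b^{b^*}(r_+-\sigma)\,ds>0$ to $\int(v-\sigma(u))u_t\,dt$. Cold times are similar, and there is at most one other switch. Hence
\begin{equation}\label{energy}
\int_Q(|Dv|^2+\ep u_t^2)\,dxdt+\int_\Omega N^\ep\,dx\le C.
\end{equation}
In particular, the set
\[
\Sigma^\ep=\{(x,t)\,|\,\text{a switch occurs at $x$ during }(t-\ell,t]\}
\]
has measure at most $C\ell$.

In \textbf{Case I}, multiplying \eqref{approx} by $v_t$ gives $\kappa\|v_t\|_{L^2(Q)}\le\|u_t\|_{L^2(Q)}$. In \textbf{Case II}, $v_t=(1-\ep\Delta)^{-1}\sigma(u)_t$. So $\|v_t\|_{L^2(Q)}\le C\ep^{-5/8}$ in both cases, and
\begin{equation}\label{osc}
\|\vu-\vl\|_{L^2(\Omega\times(\ell,\infty))}\le2\ell\|v_t\|_{L^2(Q)}\le C\ep^{1/8}.
\end{equation}

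If $v>\pi_iv$ at a time $t\ge\ell$, then $i\ne+$. Thus $t$ is not hot, and $v-\pi_iv\le\vu-\vl+3\eta$. The case $v<\pi_iv$ is symmetric. Since $v-\sigma(u)=\ep u_t+v-\pi_iv$, and $u=\beta_i(\sigma(u))$ outside $\Sigma^\ep$, it follows that
\begin{equation}\label{lag}
v^\ep-\sigma(u^\ep)\to0,\qquad u^\ep-\beta_{i^\ep}(v^\ep)\to0\quad\text{in }L^1_{loc}.
\end{equation}

Lastly, $K_m^+(\tau)+K_m^-(\tau)\le4$ on $E$, because $\tau\le\rho$. By \eqref{clocks} and \eqref{osc}, for each $m$,
\begin{equation}\label{pin}
\big\langle\one_{\{i=0\}}|v-\pi_0k_m|\big\rangle_m\le4\delta_m+o(1).
\end{equation}

\section{Recovery of the initial datum}\label{sec:L1}

For $0<t\le T$, consider
\[
Z(x,t)=\int_0^t\sgn(v-k)\,u_t\,ds.
\]
The diffusion equation bounds $Z$ from above on average. Indeed, apply \eqref{kato} to $z=v-k$ and use \eqref{approx}, together with
\[
\int_0^t\sgn(v-k)\,v_t\,ds\ge-2M-\sum_j|k_j-k_{j+1}|\ge-C(1+R_1).
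\]
For $t\in I_m$ and $0\le\psi\in H^1\cap L^\infty$, we obtain
\begin{equation}\label{upper}
\int_\Omega\psi Z(\cdot,t)\,dx+\int_0^t\!\!\int_\Omega D|v-k|\cdot D\psi\,dxds\le\int_\Omega\psi R_m\,dx+C\kappa\|\psi\|_\infty.
\end{equation}
The switching rule bounds $Z$ from below at each point.

\begin{lem}\label{lem:lower}
There is a constant $C_0$, depending only on $B-A$, such that $Z(x,t)\ge-C_0(1+R_m)$ for a.e. $x$ and all $t\in I_m$. If in addition $(x,t)\notin\Sigma^\ep$, then
\begin{equation}\label{lower}
Z(x,t)\ge|u(0)-u_0|+\big(1-2\cdot\one_{\{i(t)=0\}}\big)|u(t)-u_0|-C_0\big(R_m+\omega(\eta)\big).
\end{equation}
\end{lem}

\begin{proof}
We fix $x$ and argue in three steps.

1. Let $\Gamma_r(s)=\int_{u_0}^s\sgn(\sigma(s')-r)\,ds'$ and $\Gamma=\Gamma_{v_0}$. Note that $|\Gamma_r-\Gamma_{r'}|\le2|\Theta(r)-\Theta(r')|$. On $I_j$,
\[
\sgn(v-k)u_t=\partial_t\Gamma_{k_j}(u)+d,\qquad d=\big(\sgn(v-k)-\sgn(\sigma(u)-k)\big)u_t,
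\]
and $d\ge0$ by Lemma \ref{lem:ode}(b). Summing by parts over $j\ge m$ and using $k_j\to v_0$, we find
\begin{equation}\label{abel}
Z(x,t)\ge\Gamma(u(t))-\Gamma(u(0))+\int_0^td\,ds-4R_m.
\end{equation}
This proves the first assertion. It also proves \eqref{lower} if $R_m\ge1$. So we may assume that $k_j\in J_{i_0}$ for all $j\ge m$.

2. If $x\in E$, then $\Gamma(s)=-|s-u_0|$ on $P_0$. If $x\notin E$, then $u(0)=u_0$. In either case $\Gamma(u(0))=-|u(0)-u_0|$, and \eqref{lower} follows from \eqref{abel} when $i(t)=0$.

Suppose $i(t)\ne0$. By symmetry, we may assume $u(t)\ge u_0$. With $S=\{s>u_0\,|\,\sigma(s)<v_0\}$, we have
\begin{equation}\label{barrier}
\Gamma(u(t))=|u(t)-u_0|-2|S\cap(u_0,u(t))|.
\end{equation}
If the intersection is empty, we are done. Otherwise $i_0\ne+$, $S=(\beta_0(v_0),\beta_+(v_0))$ and $u(t)>a$. Then $i(t)=+$ by Lemma \ref{lem:ode}(a).

3. In this last case, an upward switch has occurred at some $t^*\in[\ell,t-\ell]$. Since $t^*<T$, either $t^*$ is hot, or $x\in E$ and a clock $K_j^+$ rings at $t^*$. In both situations,
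\[
v\ge k+\eta\quad\text{on }(t^*-\ell,t^*+\ell).
\]
This follows from $k\le r_+$ in the first situation, and from \eqref{ring} and $\pi_0k_j=k_j$ in the second.

Let $r=\min\{\inf_{j\ge m}k_j,\,r_+-\eta\}$, so that $|\Theta(r)-\Theta(v_0)|\le R_m+\omega(\eta)$. By Lemma \ref{lem:ode}(d), $u$ increases through $(\beta_0(r),\beta_+(r))$. During this passage $\sigma(u)<r\le k<v$, and thus $d=2u_t$. Consequently,
\[
\int_0^td\,ds\ge2\big(\beta_+(r)-\beta_0(r)\big)\ge2|S|-2R_m-2\omega(\eta).
\]
Combining this with \eqref{abel} and \eqref{barrier} gives \eqref{lower}.
\end{proof}

\begin{thm}\label{thm:initial}
As $\ep\to0$, we have $u^\ep(\cdot,0)\to u_0$ in $L^1(\Omega)$. Moreover,
\begin{gather}
\lim_{m\to\infty}\limsup_{\ep\to0}\big\langle\|u^\ep-u_0\|_{L^1(\Omega)}\big\rangle_m=0,\label{near}\\
\lim_{m\to\infty}\limsup_{\ep\to0}|\{x\in E\,|\,\tau^\ep(x)\le t_{m+1}\}|=0.\label{late}
\end{gather}
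\end{thm}

\begin{proof}
On $E$ we have $|\beta_0(k_m)-u_0|\le R_m$. So \eqref{lag}, \eqref{pin} and Jensen's inequality give
\[
\big\langle\one_{\{i=0\}}|u-u_0|\big\rangle_m\le\omega(4\delta_m)+R_m+o(1).
\]
Average \eqref{lower} over $I_m$, integrate over $\Omega$, and use \eqref{upper} with $\psi=1$. Since $|\Sigma^\ep|\to0$, we obtain
\[
\limsup_{\ep\to0}\Big(\|u^\ep(\cdot,0)-u_0\|_{L^1}+\big\langle\|u^\ep-u_0\|_{L^1}\big\rangle_m\Big)\le C\big(\|R_m\|_{L^1}+\omega(4\delta_m)\big),
\]
with $C$ independent of $m$. Letting $m\to\infty$ proves the first two assertions.

If $x\in E$ and $\tau^\ep(x)\le t_{m+1}$, then $|u^\ep(x,t)-u_0(x)|\ge\dist(u_0(x),\{a,b\})>0$ for all $t\in I_m$ with $(x,t)\notin\Sigma^\ep$. So \eqref{late} follows from \eqref{near}.
\end{proof}

\section{Convergence of the phases: Proofs of the main theorems}\label{sec:final}

\subsection{The compactness property}

\begin{thm}\label{thm:phase}
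Along a sequence $\ep\to0$, the phases $i^\ep$ converge a.e. in $Q$ to a function $i\colon Q\to\{-,0,+\}$.
\end{thm}

\begin{proof}
There are three steps. Subsequences are not relabeled.

1. Consider the functions
\[
H^\ep_\pm(x,t)=\int_0^t(v^\ep-r_\pm)_\pm\,ds,\qquad \frac1{\delta_m|I_m|}\int_{I_m\cap[0,t]}(v^\ep-\pi_0k_m)_\pm\,ds,
\]
where $z_\pm=\max\{\pm z,0\}$. They are Lipschitz in $t$, uniformly in $\ep$ and $x$. By \eqref{energy}, they are bounded in $H^1(\Omega)$ for each $t$. By Rellich's theorem and a diagonal argument, we may assume that for a.e. $x$ they converge locally uniformly in $t$. Denote the limits by $H_\pm$ and $\hat K_m^\pm$.

The numbers \eqref{crit1} formed with $\hat K_m^\pm$ are $H^1$ functions of $x$. For the supremum, this holds because the spatial gradients of the approximating functions are dominated by
\[
\delta_m^{-1}\langle|Dv^\ep|+|Dk_m|\rangle_m,
\]
which is independent of $t$ and bounded in $L^2(\Omega)$. By Lemma \ref{lem:rough}, $\xi(x)$ is none of these numbers for a.e. $x$.

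By \eqref{osc}, we may also assume that $\int_\ell^\infty(\vu^\ep-\vl^\ep)^2\,dt\to0$ for a.e. $x$. Then the actual clocks \eqref{clocks} converge uniformly to $\hat K_m^\pm$. Likewise, $\int_\ell^t(\vl^\ep-r_+-3\eta)_+\,ds\to H_+$, with a symmetric statement for $H_-$. In view of Lemma \ref{lem:clock}, a.e. $x$ has the following properties.
\begin{itemize}
\item[(A)] Every interval on which $H_+$ (resp. $H_-$) is not constant contains a hot (resp. cold) time for all small $\ep$.
\item[(B)] Define $\rho_m^\ep$ in the same way as $\rho^\ep$, using only the clocks of index at most $m$. Then, for each $m$, $\rho_m^\ep$ converges and its sign is eventually constant.
\end{itemize}

2. We next exclude switches caused by short excursions of $v^\ep$ that disappear in the limit. We claim that, along a further subsequence, a.e. $x$ has the following property.
\begin{itemize}
\item[(C)] Suppose $H_+$ is constant on a neighborhood of $[p,q]$ in $[0,\infty)$, and either $p>0$ or $u_0(x)\le b$. Then for all small $\ep$, no switch occurs at a hot time in $[p,q]$. The same holds for $H_-$ and cold times, with $u_0(x)\ge a$ in place of $u_0(x)\le b$.
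\end{itemize}

By symmetry, we consider only $H_+$. It suffices to treat rational $p,q$ and a bounded, relatively open interval $I\supset[p,q]$ with rational endpoints, where $0\notin I$ if $p>0$. Choose $\chi\in C_c^1(I;[0,1])$ equal to $1$ near $[p,q]$. Let $Y^\ep$ be the set of points $x$ at which a switch occurs at a hot time in $[p,q]$, and let
\[
X=\{x\,|\,H_+(x,\cdot)\text{ is constant on }I,\ \ \chi(0)(u_0(x)-b^*)_+=0\}.
\]

Since $\sigma(s)>r_+$ exactly when $s>b^*$, Lemma \ref{lem:ode}(b) gives
\[
d:=\one_{\{v>r_+\}}u_t-\partial_t(u-b^*)_+\ge0.
\]
By Lemma \ref{lem:ode}(c), $\int\chi d\,dt\ge b^*-b$ on $Y^\ep$ for small $\ep$. On the other hand, Kato's inequality and \eqref{approx} give
\[
\partial_t\big((u-b^*)_++\kappa(v-r_+)_+\big)+d\le\Delta(v-r_+)_+.
\]
Integrate this against $\chi$, and note that $(u^\ep(\cdot,0)-b^*)_+=(u_0-b^*)_+$. We obtain
\begin{equation}\label{melt}
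(b^*-b)\one_{Y^\ep}\le\Delta U^\ep+f^\ep\quad\text{in }\mathcal D'(\Omega),
\end{equation}
where
\[
U^\ep=\int\chi(v^\ep-r_+)_+\,dt,\qquad f^\ep=\chi(0)(u_0-b^*)_++\int|\chi'|(u^\ep-b^*)_+\,dt+C\kappa.
\]

These functions are uniformly bounded, and $U^\ep$ converges a.e. to a function vanishing on $X$. Also $(v^\ep-r_+)_+\to0$ in $L^1(X\times I)$. By \eqref{lag}, the same is true of $(u^\ep-b^*)_+$, so $f^\ep\to0$ in $L^1(X)$. Passing to weak$^*$ limits in \eqref{melt} and applying Lemma \ref{lem:level}, we see that every weak$^*$ limit of $\one_{Y^\ep}$ vanishes on $X$. Thus $|Y^\ep\cap X|\to0$.

Choose a subsequence along which these measures are summable, for each of the countably many choices of $p,q,I$ and both signs. The Borel--Cantelli lemma then gives (C).

3. By \eqref{energy} and Fatou's lemma, $\liminf N^\ep(x)<\infty$ for a.e. $x$. Fix such an $x$ with properties (A)--(C). Let $t>0$ be neither a limit in (B) nor an endpoint of a maximal nondegenerate interval of constancy of $H_+$ or $H_-$. Only countably many $t$ are excluded.

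Suppose first that $H_+(t)+H_-(t)>0$. Let $t^*\in(0,t]$ be the first time at which $H_++H_-$ attains this value. If both $H_+$ and $H_-$ were nonconstant on every interval $(s,t^*)$, we could select arbitrarily many successive disjoint intervals on which they increase alternately. By (A), this would force $N^\ep(x)\to\infty$.

So one of them, say $H_-$, is constant on some $[s,t^*]$ with $0<s<t^*$. Fix $p\in(s,t^*)$. Then $H_-$ is constant on a neighborhood of $[p,t]$, while $H_+$ is not constant on $[p,t]$. By (A) and (C), for small $\ep$ the interval $[p,t]$ contains a hot time and no switch at a cold time. Hence $i^\ep(x,t)=+$ for all small $\ep$.

Suppose next that $H_+(t)=H_-(t)=0$. Both functions then vanish on a neighborhood of $[0,t]$. If $x\notin E$, property (C) gives $i^\ep(x,t)=i_0(x)$ for small $\ep$. If $x\in E$, it shows that $i^\ep(x,t)$ is $0$ when $t<\rho^\ep$, and is the sign of $\rho^\ep$ otherwise. Moreover, $\rho^\ep=\rho_m^\ep$, with the same sign, unless $\tau^\ep\le t_{m+1}$.

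By (B), we conclude the following for each $m$ and a.e. $(x,t)$. For all small $\ep$ and $\ep'$, we have $i^\ep(x,t)=i^{\ep'}(x,t)$ unless $x\in E$ and $\min\{\tau^\ep,\tau^{\ep'}\}\le t_{m+1}$. Dominated convergence and \eqref{late} now show that $\{i^\ep\}$ is a Cauchy sequence in measure on bounded subsets of $Q$. A subsequence converges a.e.
\end{proof}

\subsection{Proof of Theorems \ref{thm:1} and \ref{thm:2}}
The argument is the same in \textbf{Cases I} and \textbf{II}. We work along the sequence of Theorem \ref{thm:phase}.

1. \emph{Strong convergence.} We may assume that $v^\ep\wcon v$ in $L^2_{loc}([0,\infty);V)$. By \eqref{approx}, \eqref{energy} and the Aubin--Lions lemma, $\{u^\ep+\kappa v^\ep\}$ is precompact in $L^2_{loc}([0,\infty);H^{-1}(\Omega))$. Hence $u^\ep(v^\ep-v)\to0$ in distributions, and therefore weakly$^*$ in $L^\infty(Q)$.

By \eqref{lag} and Theorem \ref{thm:phase}, $u^\ep-\beta_i(v^\ep)\to0$ in $L^1_{loc}$. It follows that
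\[
\big(\beta_i(v^\ep)-\beta_i(v)\big)(v^\ep-v)\to0\quad\text{weakly}^*.
\]
This product is nonpositive on the fixed set $\{i=0\}$ and nonnegative on its complement. So it tends to $0$ in $L^1_{loc}$. Since the $\beta_i$ are uniformly continuous on $[-M,M]$, we obtain
\[
u^\ep\to u:=\beta_i(v)\quad\text{in }L^1_{loc}.
\]
By \eqref{lag}, $v^\ep\to v=\sigma(u)$ in $L^1_{loc}$. As $i\ne0$ for $t>T$, we have $u\notin(a,b)$ there. In \textbf{Case II}, this convergence and Theorem \ref{thm:initial} give the property stated in Theorem \ref{thm:2}.

2. \emph{The equation and the entropy inequalities.} Since $u^\ep(\cdot,0)\to u_0$, passing to the limit in \eqref{approx} gives \eqref{weak}.

Next, test \eqref{approx} with $g(v^\ep)\zeta$, and use the inequality $g(v^\ep)u_t^\ep\ge\partial_tG(u^\ep)$ from Lemma \ref{lem:ode}(b). After integration by parts in time, the term containing $\kappa$ tends to $0$. The integral of $g'(v^\ep)|Dv^\ep|^2\zeta$ is lower semicontinuous along the sequence, and all other terms converge. This gives \eqref{ent}.

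3. \emph{The initial trace.} All limits as $t\to0^+$ in this step are essential limits. By \eqref{weak}, $u(\cdot,t)\to u_0$ weakly$^*$. By \eqref{near},
\begin{equation}\label{near0}
\big\langle\|u-u_0\|_{L^1(\Omega)}\big\rangle_m\to0.
\end{equation}
For $0\le\psi\in C_c^\infty(\Omega)$, inequality \eqref{ent} shows that
\[
t\mapsto\int_\Omega W(u(\cdot,t))\psi\,dx+\int_0^t\!\!\int_\Omega vDv\cdot D\psi\,dxds
\]
is essentially nonincreasing. So $W(u(\cdot,t))$ has a weak$^*$ limit, which equals $W(u_0)$ by \eqref{near0}. Consequently,
\[
h(t):=W(u(\cdot,t))-W(u_0)-\sigma(u_0)(u(\cdot,t)-u_0)\to0\quad\text{weakly}^*.
\]

Since $\liminf N^\ep<\infty$ a.e., the function $i(x,\cdot)$ agrees a.e. with a step function for a.e. $x$. In particular, it has a limit $i(x,0^+)$, and \eqref{near0} gives $u_0(x)\in P_{i(x,0^+)}$. The set $\{i(\cdot,t)\ne i(\cdot,0^+)\}$ has measure tending to $0$. Outside it, $h(t)\le0$ where $i(\cdot,0^+)=0$, and $h(t)\ge0$ elsewhere. Thus $h(t)\to0$ in $L^1(\Omega)$. Since $W$ is strictly convex or strictly concave on each phase, \eqref{trace} follows.

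4. \emph{Multiplicity.} Let $|E|>0$. For an entropy solution $u$, let $T(u)$ be the essential supremum of the times at which $|\{a<u(\cdot,t)<b\}|>0$. By \eqref{trace}, $T(u)>0$. The solution constructed above has $T(u)\le T$, and $T>0$ is arbitrary. Hence there are infinitely many solutions. \qed

\subsection{Proof of Theorem \ref{thm:3}}
Here $E=\Omega$, \textbf{Case II} applies, and $\gamma=\inf_\Omega\dist(u_0,\{a,b\})>0$. For $T\in(0,1]$ and an integer $L\ge2$, use the schedule
\[
t_m=\begin{cases}(L+1-m)T/L,&m\le L,\\2^{L-m}T/L,&m>L,\end{cases}\qquad k_m=w(\cdot,t_m),\qquad\delta_m=\frac1{Lm}.
\]
Since $\Theta$ is Lipschitz on the range of $w$, we have $R_1\le C_1T$ in $\Omega$, with $C_1$ independent of $L$ and $T$. Fix $T$ so that $(C_0+1)C_1T\le\gamma/2$. The constants below do not depend on $L$.

Put $U=\langle\int_0^t|v^\ep-k|\,ds\rangle_1$. Take $\psi=U$ in \eqref{upper} and average over $t\in I_1$. The gradient term becomes $\int_\Omega|DU|^2\,dx\ge0$, so
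\begin{equation}\label{flex}
\int_\Omega U\big(\langle Z\rangle_1-C_1T\big)\,dx\le0.
\end{equation}
On $\{\tau^\ep\le t_2\}$, Lemma \ref{lem:lower} gives
\[
\langle Z\rangle_1-C_1T\ge\gamma/2-o(1).
\]
On $\{\tau^\ep>t_2\}$, it gives $\langle Z\rangle_1\ge-C$. On this second set, summing \eqref{pin} over $m\ge2$ with weights $|I_m|$ yields
\[
U\le\int_0^{t_2}|v^\ep-k|\,dt+2M|I_1|\le C/L+o(1).
\]
Therefore \eqref{flex} implies $\int_\Omega U\,dx\le C/L+o(1)$.

Finally, $\int_0^T|v^\ep-w|\,dt\le U+C/L$. So the entropy solution obtained from this schedule satisfies
\[
\|\sigma(u)-w\|_{L^1(\Omega\times(0,T))}\le C/L,
\]
which is less than $\delta$ for large $L$. \qed

\section{Further remarks}\label{sec:remarks}

In the solutions constructed here, almost every point changes phase finitely many times and never returns to the open spinodal interval. Under the hypotheses of Theorem \ref{thm:2}, almost every point of $E$ changes phase exactly once, at a positive time, and the other points keep their phase.

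The spatial pattern, on the other hand, must in general be complicated. Suppose, for example, that $\sigma$ is affine on $[a,b]$. If an entropy solution stays in $[a,b]$ on a cylinder $\Omega'\times(0,\delta)$, it solves the backward heat equation there, so $u_0$ is real analytic in $\Omega'$. For a nowhere analytic spinodal datum, the stable phases must therefore appear in every such cylinder, although their volume tends to $0$ as $t\to0$. This is why Theorem \ref{thm:1} is consistent with the obstruction to smooth interfaces noted in \cite{Te2}.

Some questions are not settled here. Theorem \ref{thm:2} perturbs the initial datum on $E$, and it says nothing about the viscous solutions that start exactly from $u_0$. Outside the coexistence range, our approximation differs from \eqref{visc}, and we do not claim that the solutions are viscous limits. The solutions in Corollary \ref{cor} are Lipschitz in $x$, but we do not assert that $y_t$ is bounded. Lastly, the proof uses the $H^1$ bound on the potential. No such bound on the flux is available for the equation $y_t=\operatorname{div}A(Dy)$ of \cite{KY2,KY3} when $n\ge2$, so the method does not cover that equation.

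\end{document}
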